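\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Crossing angles and Moebius rigidity for negatively curved surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X,Y$ be complete, simply connected surfaces with curvature $-b^2\le K\le -1$. A preprint of Biswas states that the circumcenter extension of a Moebius homeomorphism $\partial X\to\partial Y$ is an isometry. We prove this by elementary integral geometry when $b$ is at most an absolute constant $b_0>1$. For arbitrary $b$ our result is only conditional: we give a one-page proof from an assertion about balanced measures on which the original argument also depends. That assertion is equivalent to the conclusion, and we explain why we do not regard it as established.
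\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A homeomorphism between boundaries of CAT(-1) spaces is called Moebius if it preserves cross-ratios, and one would like to know whether it must come from an isometry. Bourdon \cite{Bou96} proved that it does when one of the spaces is a rank one symmetric space with maximal curvature $-1$. For equivariant maps and universal covers of closed surfaces, the question amounts to marked length spectrum rigidity, proved by Otal \cite{Ota90} and Croke \cite{Cro90}. For proper, geodesically complete CAT(-1) spaces, Biswas \cite{Bis15}, \cite{Bis24} constructed a canonical $(1,\log 2)$-quasi-isometric extension, the {\it circumcenter extension}.

Throughout, $X,Y$ are complete, simply connected Riemannian surfaces with $-b^2\le K\le -1$, the map $f:\partial X\to\partial Y$ is a Moebius homeomorphism, and $F:X\to Y$ is its circumcenter extension. The main theorem of \cite{Bis18b} states that $F$ is an isometry, whatever the value of $b$. Our aim was a simpler, self-contained proof of that statement. {\bf We fall short of proving it at full strength.} What we prove unconditionally is the following.

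\begin{theorem}\label{main}
There is an absolute constant $b_0>1$ such that $F$ is an isometry whenever $b\le b_0$.
\end{theorem}

No group action, asymptotic condition or bound on derivatives of the curvature is assumed. We have not optimized $b_0$, and the value given by the proof is extremely close to $1$.

The argument of \cite{Bis18b} depends on the following assertion, quoted there from \cite{Bis17}. The set $K_x\subset\partial X$ and the word ``balanced'' are defined in section 2.
\begin{itemize}
\item[$(*)$] For every $x\in X$ there is a probability measure $\mu_x$ on $K_x$ such that $\mu_x$ is balanced at $x$ and $f_*\mu_x$ is balanced at $F(x)$.
\end{itemize}

\begin{theorem}\label{cond}
For every $b\ge1$, the map $F$ is an isometry if and only if $(*)$ holds.
\end{theorem}

Granting $(*)$, this shortens the proof in \cite{Bis18b}: it needs neither the bi-Lipschitz theorem of \cite{Bis17}, nor the propositions imported from \cite{Bis18a}, nor almost everywhere differentiability. But it also shows that $(*)$ contains the whole difficulty, and there is a reason not to take $(*)$ on trust.

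In \cite[section 3]{Bis18b}, the assertion $(*)$ is said to be equivalent to two separate conditions: the directions from $x$ to $K_x$, and the directions from $F(x)$ to $f(K_x)$, each have $0$ in their convex hull. Similarly, \cite[section 3]{Bis18a} quotes from \cite{Bis17} the criterion that a measure is balanced if and only if the directions to its support have $0$ in their convex hull. This criterion is false, since being balanced depends on the weights. The two convex hull conditions provide two measures, which need not agree. For example, unit vectors with arguments $0,2\pi/3,4\pi/3$ are balanced only by weights proportional to $(1,1,1)$, and those with arguments $0,\pi/2,5\pi/4$ only by weights proportional to $(1,1,\sqrt2)$.

We rely here on the account of \cite{Bis17} given in those two papers. We know neither a proof of $(*)$ for general $b$ nor a counterexample. The later work of Incerti-Medici \cite{IM20} shows in the present setting that $F$ is a homeomorphism and a $(1,\log\frac43)$-quasi-isometry, and that $dF_x$ is an isometry at almost every $x$ for which $K_x$ has at least five points.

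The proof of Theorem \ref{main} does not use balanced measures. It follows Otal \cite{Ota90} in comparing the angles at which two geodesics cross in $X$ and in $Y$, and in using the triangle formed in $Y$ by three geodesics concurrent in $X$. This method was used to compare areas by Croke and Dairbekov \cite{CD04}. It was adapted to surfaces with boundary by Guillarmou and Mazzucchelli \cite{GM16}, and to asymptotically hyperbolic surfaces by Lefeuvre \cite{Lef18}. What we add is a form of Otal's inequality which controls the variance of the crossing points (Proposition \ref{key}). With it, integration over a compact quotient can be replaced by integration against an exponential weight, in the manner of an Agmon estimate.

Section 2 collects standard material. Theorem \ref{main} is proved in section 3 and Theorem \ref{cond} in section 4. These two sections are independent.

\section{Preliminaries}

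We use $f$ to identify $\partial X$ and $\partial Y$ with one circle $Z$, and orient $X,Y$ so that they induce the same orientation of $Z$. The facts quoted in 2.1 and 2.2 are in \cite{Bis15}, \cite{Bis24}, or are instances of the comparison theorems.

\subsection{Visual metrics}

Let $p$ be a point of $X$ or $Y$. We write $\overrightarrow{p\xi}$ for the unit vector at $p$ pointing to $\xi\in Z$, and $\rho_p(\xi,\eta)=e^{-(\xi|\eta)_p}\le1$ for the visual metric. Comparison with the planes of curvature $-1$ and $-b^2$ gives
\begin{equation}\label{angle}
\rho_p(\xi,\eta)^b\le\sin\left(\tfrac12\angle_p(\xi,\eta)\right)\le\rho_p(\xi,\eta).
\end{equation}
In particular $\rho_p(\xi,\eta)=1$ exactly when $p$ lies on the geodesic $(\xi,\eta)$. That $f$ is Moebius means that the cross-ratio
$$
[\xi,\xi',\eta,\eta']=\frac{\rho_p(\xi,\eta)\rho_p(\xi',\eta')}{\rho_p(\xi,\eta')\rho_p(\xi',\eta)}
$$
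is the same for all $p\in X\sqcup Y$. For $p,q\in X\sqcup Y$ there is then a unique continuous function $u_{p,q}$ on $Z$ such that
\begin{equation}\label{mvt}
\rho_p(\xi,\eta)^2=e^{u_{p,q}(\xi)+u_{p,q}(\eta)}\rho_q(\xi,\eta)^2 .
\end{equation}
It satisfies $\max u_{p,q}=-\min u_{p,q}$. This number, denoted $D(p,q)$, defines a pseudometric on $X\sqcup Y$ which restricts to the distances of $X$ and $Y$.

If $p,q$ lie in the same surface, then $u_{p,q}(\xi)=B(q,p,\xi)$, where $B(\cdot,p,\xi)$ is the Busemann function of $\xi$ vanishing at $p$. Its Hessian lies between $0$ and $b$, so
\begin{equation}\label{taylor}
0\le B(\exp_pv,p,\xi)+\langle v,\overrightarrow{p\xi}\rangle\le\tfrac b2|v|^2 .
\end{equation}

\subsection{The circumcenter extension}

By \cite{Bis24}, $F(x)$ is the unique point of $Y$ minimizing $D(x,\cdot)$, and $F$ has boundary map $f$. Put $r(x)=D(x,F(x))$, and let $K_x$ be the set of maximum points of $u_{x,F(x)}$. A probability measure $\mu$ on $Z$ is {\it balanced} at $p$ if $\int\overrightarrow{p\xi}\,d\mu(\xi)=0$.

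\subsection{Crossing geodesics}

A geodesic will mean an unordered pair of distinct points of $Z$. It can be drawn in either surface. The Liouville measure $m_X$ is given, on the geodesics which cross a fixed geodesic at arclength parameter $t$ and angle $\theta\in(0,\pi)$, by $\frac12\sin\theta\,dt\,d\theta$. Thus the geodesics meeting a segment have measure equal to its length (Crofton's formula).

As in \cite{Ota90}, we have $m_X=m_Y$. Indeed, let $\xi,\xi',\eta',\eta$ be in cyclic order, and take $p,q\in(\xi,\eta)$ and $p',q'\in(\xi',\eta')$ near the respective endpoints. By Crofton's formula, the geodesics separating $[p,q]$ from $[p',q']$ have measure
$$
\tfrac12\big(d(p,q')+d(p',q)-d(p,q)-d(p',q')\big).
$$
Letting the four points tend to infinity, we see that the geodesics joining the arcs $[\xi,\xi']$ and $[\eta',\eta]$ have measure $-\log[\xi,\xi',\eta,\eta']$ in both surfaces. These sets determine the measure.

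Two geodesics cross exactly when their endpoints are linked. Hence the space $W$ of ordered crossing pairs $(\gamma_1,\gamma_2)$ is the same for $X$ and $Y$. Such a pair has crossing points $x_{12}\in X$, $y_{12}\in Y$, through which we regard functions on $X$ or $Y$ as functions on $W$. It also has angles $\theta,\theta'\in(0,\pi)$, measured counterclockwise from $\gamma_1$ to $\gamma_2$ in $X$ and in $Y$. Exchanging $\gamma_1$ and $\gamma_2$ replaces both angles by their supplements. We put
$$
\delta=\theta'-\theta,\qquad \lambda=\frac{\sin\theta'}{\sin\theta}.
$$

For $p$ in either surface, $\E_p$ and $\Var_p$ denote mean and variance when $\gamma_1,\gamma_2,\dots$ are geodesics through $p$ with independent, uniformly distributed directions $\alpha_i\in\mathbb R/\pi\mathbb Z$. If $t$ is arclength along $\gamma_1$ and $dx$ is area, then $dm_X(\gamma_1)\,dt=\frac12dx\,d\alpha_1$. So on $W$ we have $m_X\times m_X=\frac14\sin\theta\,dx\,d\alpha_1d\alpha_2$, and likewise for $Y$. Integrating $\varphi/\sin\theta'$ in both ways gives
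\begin{equation}\label{change}
\int_Y\E_y[\varphi]\,dy=\int_X\E_x[\varphi/\lambda]\,dx
\end{equation}
for every measurable $\varphi$ on $W$ which is nonnegative, or for which one side converges absolutely.

\section{Proof of the main theorem}

Put $\ep=2(b-1)$. The two lemmas and the proposition below remain true when $X$ and $Y$ are exchanged, which replaces $\lambda$ by $1/\lambda$.

\begin{lemma}\label{close}
We have $|\delta|\le\ep\min(\sin\theta,\sin\theta')$. Consequently $|\lambda^{\pm1}-1|\le\ep$.
\end{lemma}

\noindent{\bf Proof:} Let $s,c$ be the sine and cosine of $\theta/2$, and $s',c'$ those of $\theta'/2$. Write $\gamma_i=\{\xi_i,\eta_i\}$ with $\xi_1,\xi_2,\eta_1,\eta_2$ in counterclockwise order. The cross-ratio $R=[\xi_1,\eta_2,\xi_2,\eta_1]$ equals $\rho_p(\xi_1,\xi_2)\rho_p(\eta_1,\eta_2)$ for both $p=x_{12}$ and $p=y_{12}$. By (\ref{angle}), $s'^2\ge R^b\ge s^{2b}$, so
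$$
c'^2\le1-(1-c^2)^b\le bc^2 .
$$
Exchanging the geodesics, or the surfaces, shows that $s'/s$ and $c'/c$ lie in $[b^{-1/2},b^{1/2}]$. Therefore
$$
|\delta|\le\pi|\sin(\delta/2)|=\pi|s'c-c's|\le\pi(b-1)sc\le\ep\sin\theta,
$$
and symmetrically $|\delta|\le\ep\sin\theta'$. $\diamond$

\medskip

Define
$$
\Delta(x)=1-\E_x[\lambda],\qquad \Delta'(y)=1-\E_y[1/\lambda],\qquad C_b=4(1+\ep)^2(1+4\ep).
$$

\begin{prop}\label{key}
For every $x\in X$ and every $1$-Lipschitz function $k$ on $Y$,
$$
\Var_x k\le\E_x\big[d(y_{12},y_{13})^2\big]\le C_b\,\Delta(x).
$$
\end{prop}

\noindent{\bf Proof:} Take three distinct geodesics through $x$, labelled in counterclockwise order. Let $A_1,A_2,A_3$ be the values of $\theta$ on $(\gamma_2,\gamma_3)$, $(\gamma_3,\gamma_1)$, $(\gamma_1,\gamma_2)$, so that $\sum A_i=\pi$. Let $A_i'$ be the corresponding values of $\theta'$.

In $Y$ the three geodesics bound a triangle, possibly reduced to a point, and its interior angles are the $A_i'$. Indeed, $\gamma_3$ has its ends in the two sectors of angle $\pi-A_3'$ at $y_{12}$, so it cuts the triangle from a sector of angle $A_3'$. Let $\ell_i$ be the length of the side on $\gamma_i$, and let $\kappa=\pi-\sum A_i'\ge0$. We claim that
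\begin{equation}\label{tri}
\sum\ell_i^2\le C_b\,\kappa\sum\cot A_i .
\end{equation}

Both sides vanish if the triangle is a point. Otherwise, its comparison triangle in the hyperbolic plane has angles $a_i\ge A_i'$, and
$$
\cosh\ell_1=\frac{\cos a_1+\cos a_2\cos a_3}{\sin a_2\sin a_3}.
$$
On the region $a_i>0$, $\sum a_i<\pi$, this expression decreases in each variable. (Its derivative in $a_2$ has the sign of $-(\cos a_3+\cos a_1\cos a_2)$, which is negative there.) Hence
$$
\frac{\ell_1^2}2\le\cosh\ell_1-1\le\frac{\cos A_1'-\cos(A_1'+\kappa)}{\sin A_2'\sin A_3'}\le\frac{\kappa(\sin A_1'+\kappa)}{\sin A_2'\sin A_3'}.
$$
Write $s_i=\sin A_i$ and $S=\sum s_i$. Lemma \ref{close} gives $\kappa\le\ep S$ and
$$
\ell_i^2\le2(1+\ep)^2\kappa\,\frac{(1+\ep)s_i^2+\ep s_iS}{s_1s_2s_3}.
$$
Summing over $i$, and using $S^2\le3\sum s_i^2$ and $s_1/(s_2s_3)=\cot A_2+\cot A_3$, we obtain (\ref{tri}).

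We now average (\ref{tri}) over counterclockwise triples. Let $c_n$ be the cotangent truncated at $\pm n$, and let $\bar\delta(a)$ be the mean of $\delta$ over the pairs through $x$ with $\theta=a$. Both functions are odd under $a\mapsto\pi-a$. Since $(A_1,A_2,A_3)$ is uniformly distributed on its simplex,
\begin{align*}
\E_x\Big[(A_1'-A_1)\sum c_n(A_i)\Big]
&=\frac2{\pi^2}\int_0^\pi\bar\delta(a)\Big((\pi-a)c_n(a)+2\int_0^{\pi-a}c_n\Big)da\\
&=\frac1\pi\int_0^\pi\bar\delta(a)c_n(a)\,da=\E_x[\delta\,c_n(\theta)].
\end{align*}
The second equality holds because $\bar\delta c_n$ and $\int_0^{\pi-a}c_n$ are even under $a\mapsto\pi-a$. By cyclic symmetry,
$$
\E_x\Big[\kappa\sum c_n(A_i)\Big]=-3\,\E_x[\delta\,c_n(\theta)].
$$
The integrand on the left is nonnegative, since $A_i<\pi-A_j$ implies $c_n(A_i)+c_n(A_j)\ge0$ for $i\ne j$. The integrand on the right is bounded by $\ep$ in absolute value. Fatou's lemma, dominated convergence and (\ref{tri}) therefore give
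$$
\E_x\big[d(y_{12},y_{13})^2\big]=\tfrac13\E_x\Big[\sum\ell_i^2\Big]\le-C_b\,\E_x[\delta\cot\theta].
$$
By concavity of the sine, $\lambda\le1+\delta\cot\theta$. This proves the second inequality of the proposition.

The first is a case of the Efron--Stein inequality \cite{ES81}. Put $g_{ij}=k(y_{ij})$. Then $g_{12}-g_{34}=(g_{12}-g_{13})+(g_{13}-g_{34})$ is square integrable, and by independence so is $g_{12}$. Write $g_{12}=\E_xk+\phi(\gamma_1)+\phi(\gamma_2)+\psi(\gamma_1,\gamma_2)$, where $\phi,\psi$ have mean zero in each variable. Then
$$
\Var_xk=2\|\phi\|_2^2+\|\psi\|_2^2\le2\|\phi\|_2^2+2\|\psi\|_2^2=\E_x\big[(g_{12}-g_{13})^2\big],
$$
and $|g_{12}-g_{13}|\le d(y_{12},y_{13})$. $\diamond$

\medskip

From now on assume $\ep\le1/30$, so that $C_b\le5$. Call a crossing pair {\it wide} if $\theta,\theta'\in[\pi/4,3\pi/4]$. By Lemma \ref{close}, a random pair through any given point is wide with probability at least $1/3$. Let $o\in X$, $o'\in Y$ be the crossing points of one wide pair, and set $h=d(o,\cdot)$ on $X$ and $k=d(o',\cdot)$ on $Y$.

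\begin{lemma}\label{coarse}
For all $x\in X$ and $y\in Y$, we have $|\E_xk-h(x)|\le11$ and $|\E_yh-k(y)|\le11$.
\end{lemma}

\noindent{\bf Proof:} Let $x,y$ be the crossing points of a wide pair and let $u=u_{x,y}$. By (\ref{angle}), the four endpoints have mutual distances at least $1/3$ for both $\rho_x$ and $\rho_y$. By (\ref{mvt}), $|u(\eta)+u(\eta')|\le2\log3$ for any two of them, hence $|u|\le3\log3$ at each. Any $\xi\in Z$ satisfies $\rho_y(\xi,\eta)\ge1/2$ for some endpoint $\eta$ of $\gamma_1$, so (\ref{mvt}) gives $u(\xi)\le\log4+3\log3<5$. Thus $D(x,y)\le5$, and
$$
|h(x)-k(y)|\le D(o,o')+D(x,y)\le10 .
$$
Now fix any $x\in X$. We have $\Var_xk\le5\Delta(x)\le5\ep\le1/6$. By Chebyshev's inequality, some wide pair through $x$ satisfies $|k(y_{12})-\E_xk|\le1$. The first bound follows, and the second is symmetric. $\diamond$

\medskip

\noindent{\bf Proof of Theorem \ref{main}:} Let $\beta=11/10$, $T=23\beta$ and $b_0=1+e^{-T}/1400$, so that $\ep e^T\le1/700$. Define weights
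$$
P(x)=e^{-\beta\E_xk},\qquad Q(y)=e^{-\beta k(y)}.
$$
Balls of radius $R$ have area $O(e^{bR})$ and $b<\beta$, so $Q$ is integrable. By Lemma \ref{coarse}, so is $P$. Since $0\le\Delta,\Delta'\le\ep$, the integrals
$$
I=\int_XP\Delta\,dx,\qquad I'=\int_YQ\Delta'\,dy
$$
are finite and nonnegative. By (\ref{change}),
\begin{equation}\label{sum}
I+I'=\int_X\E_x[J]\,dx,\qquad\text{where } J=(\lambda-1)(Q\lambda^{-2}-P).
\end{equation}

For a pair with crossing points $x,y$, put $t=\log(Q/P)=\beta(\E_xk-k(y))$. We claim that
\begin{equation}\label{point}
J\le\tfrac17Pt^2+\ep\,Q\lambda^{-1}\mathbf 1_{\{t>T\}}.
\end{equation}
With $s=\log\lambda$ we have $J=P(e^s-1)(e^{t-2s}-1)$. We may assume $J>0$, so that $s$ lies between $0$ and $t/2$. There are three cases.
\begin{itemize}
\item If $|t|\le1/10$, then $J\le Pe^{|t|}s(t-2s)\le Pe^{1/10}t^2/8\le Pt^2/7$.
\item If $|t|>1/10$ and $t\le T$, then $J\le\ep e^TP\le P/700\le Pt^2/7$.
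\item If $t>T$, then $\lambda>1$ and $J\le\ep Q\lambda^{-2}\le\ep Q\lambda^{-1}$.
\end{itemize}
This proves (\ref{point}).

Proposition \ref{key} gives $\E_x[t^2]=\beta^2\Var_xk\le5\beta^2\Delta(x)$. By Lemma \ref{coarse}, $t>T$ implies $h(x)-\E_yh>1$, so the same proposition gives $\E_y[\mathbf 1_{\{t>T\}}]\le\Var_yh\le5\Delta'(y)$. Substituting (\ref{point}) in (\ref{sum}), and applying (\ref{change}) to the last term, we get
$$
I+I'\le\frac{5\beta^2}7\,I+5\ep\,I'.
$$
Both coefficients on the right are less than $1$, so $I=I'=0$.

By Proposition \ref{key}, $y_{12}=y_{13}$ for almost every triple of geodesics through almost every $x$. By continuity this holds for every triple of distinct concurrent geodesics. So the geodesics through $x$ all pass through one point $\Phi(x)\in Y$, which depends continuously on $x$. Exchanging $X$ and $Y$ gives a continuous inverse of $\Phi$.

Thus $\Phi$ is a homeomorphism which carries each geodesic of $X$ onto the geodesic of $Y$ with the same endpoints, and hence segments onto segments. Since $m_X=m_Y$, Crofton's formula shows that $\Phi$ is an isometry. Its boundary map preserves every unordered pair of points of $Z$, so it is the identity of $Z$. Hence $\rho_{\Phi(x)}=\rho_x$, that is, $D(x,\Phi(x))=0$, and $F=\Phi$. $\diamond$

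\section{Balanced measures and arbitrary pinching}

In this section $b\ge1$ is arbitrary. The first variation inequality below is that of \cite{Bis18a}, and the reduction to three directions is that of \cite{Bis18b}. The saving comes from keeping the quadratic error term, which gives differentiability of $F$ at every point.

\medskip

\noindent{\bf Proof of Theorem \ref{cond}:} If $F$ is an isometry, then $\rho_{F(x)}=\rho_x$ and $K_x=Z$. Equal masses at the two ends of a geodesic through $x$ then satisfy $(*)$.

Conversely, assume $(*)$. Fix $x$ and let $y=F(x)$. For $v\in T_xX$ put $x'=\exp_xv$, and write $F(x')=\exp_yw$. For $\xi\in K_x$ we have
$$
r(x')\ge u_{x',F(x')}(\xi)=r(x)-B(x',x,\xi)+B(F(x'),y,\xi),
$$
so by (\ref{taylor})
\begin{equation}\label{first}
r(x')-r(x)\ge\langle v,\overrightarrow{x\xi}\rangle-\langle w,\overrightarrow{y\xi}\rangle-\tfrac b2|v|^2 .
\end{equation}
Integration against $\mu_x$ removes both inner products. Exchanging $x$ and $x'$, we get $|r(x')-r(x)|\le\frac b2d(x,x')^2$, so $r$ is constant. If $r=0$, then $F$ preserves distances. It is then onto, its image being open and closed, and we are done. Suppose $r>0$.

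Let $\xi\in K_x$, and let $\bar\xi$ be the point opposite to $\xi$ as seen from $y$. By (\ref{mvt}),
$$
1\ge\rho_x(\xi,\bar\xi)^2=e^{r+u_{x,y}(\bar\xi)}\ge1 .
$$
So $\bar\xi$ is also opposite to $\xi$ as seen from $x$, and $u_{x,y}(\bar\xi)=-r$. In particular $\bar\xi\notin K_x$.

By $(*)$ and Carath\'eodory's theorem, there are therefore $\xi_1,\xi_2,\xi_3\in K_x$ and weights $\alpha_i>0$ of sum $1$ such that the vectors $e_i'=\overrightarrow{y\xi_i}$ span $T_yY$ and $\sum\alpha_ie_i'=0$. Put $e_i=\overrightarrow{x\xi_i}$. Averaging (\ref{first}) with these weights gives $\langle v,\sum\alpha_ie_i\rangle\le\frac b2|v|^2$ for all $v$, so $\sum\alpha_ie_i=0$.

The Euclidean triangles with side vectors $\alpha_ie_i$ and $\alpha_ie_i'$ have the same side lengths. Hence there is a linear isometry $A:T_xX\to T_yY$ with $Ae_i=e_i'$. By (\ref{first}), each of the three numbers $\langle w-Av,e_i'\rangle$ is at least $-\frac b2|v|^2$. Their weighted sum is zero, so $w=Av+O(|v|^2)$. Thus $F$ is differentiable everywhere with isometric derivative, and is $1$-Lipschitz.

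Let $G$ be the circumcenter extension of $f^{-1}$. The measure $\nu$ with mass $\alpha_i$ at $\bar\xi_i$ is balanced at both $x$ and $y$, and is carried by maximum points of $u_{y,x}=-u_{x,y}$. By (\ref{taylor}), for all $x'\in X$,
$$
D(y,x')\ge\int u_{y,x'}\,d\nu=r+\int B(x',x,\cdot)\,d\nu\ge r=D(y,x).
$$
Hence $G(F(x))=x$, so $F$ is injective. It is also proper, since it changes distances by at most $2r$. By invariance of domain it is onto, and $G=F^{-1}$. The measures $\nu$ now show that $f^{-1}$ satisfies $(*)$, so $G$ is $1$-Lipschitz as well. Therefore $F$ is an isometry. $\diamond$

\end{document}
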